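\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\bC{\overline{\C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}
\begin{document}
\title{The possible orders in the Bank--Laine problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a transcendental entire function and let $w_1,w_2$ be linearly independent solutions of $w''+Aw=0$. We determine all possible values of the quadruple formed by the lower order of $A$, the order of $A$, and the exponents of convergence of the zeros of $w_1$ and $w_2$. The known restrictions turn out to be the only ones. In particular, whenever $0<\rho\leq\lambda<\infty$ and $1/\rho+1/\lambda\leq 2$, there is a coefficient of order $\rho$ for which $w_1$ has no zeros and the zeros of $w_2$ have exponent of convergence $\lambda$. The case $1/\rho+1/\lambda=2$ is a theorem of Bergweiler and Eremenko. We also solve the corresponding problem for coefficients with several tracts. The main construction consists of gluing Euclidean half-planes along a tree.
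\end{abstract}

\section{Introduction and main results}
Let $A$ be a transcendental entire function, let $w_1$ and $w_2$ be linearly independent solutions of
\begin{equation}\label{DE}
w''+Aw=0,
\end{equation}
and put $E=w_1w_2$. We study how the growth of $A$ is related to the number of zeros of $w_1$ and $w_2$. For an entire function $f$, the \emph{order} and the \emph{exponent of convergence} of the zeros are
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r}
\quad\text{and}\quad
\lambda(f)=\limsup_{r\to\infty}\frac{\log^+ n(r,0,f)}{\log r}.
\]
Here $M(r,f)$ is the maximum modulus and $n(r,v,f)$ counts the $v$-points of $f$ of modulus at most $r$. With $\liminf$ in the first formula one obtains the \emph{lower order} $\mu(f)$. Clearly $\lambda(E)=\max\{\lambda(w_1),\lambda(w_2)\}$.

We say that $A$ has \emph{at least $N$ tracts} if, for some $K>0$ and $p>0$, the set
\begin{equation}\label{tracts}
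\{z\in\C\colon |A(z)|>K|z|^p\}
\end{equation}
has at least $N$ unbounded components. For $N=1$ this is always true. The following restrictions are known. Throughout, $N/0$ means $\infty$.

\begin{theorema}
Let $A$ be transcendental and suppose that $\lambda(E)<\infty$.
\begin{itemize}
\item[$(i)$] We have $\rho(A)\leq\lambda(E)=\rho(E)$ or $\mu(A)=\rho(A)=\rho(E)\in\N\cup\{\infty\}$.
\item[$(ii)$] If $A$ has at least $N$ tracts and $\mu(A)<N$, then
\[
\frac{N}{\mu(A)}+\frac{N}{\lambda(E)}\leq 2 .
\]
\end{itemize}
\end{theorema}

Part $(i)$ goes back to Bank and Laine \cite{BL}. The version with the lower order is due to Toda \cite[Lemma~6]{Toda}; see also \cite[Lemma~4.4]{BE2}. For $N=1$, part $(ii)$ is Huang's \cite{Huang} refinement of results of Bank and Laine \cite{BL}, Rossi \cite{Rossi} and Shen \cite{Shen1}. For $N\geq2$ it was proved by Bergweiler and Eremenko \cite[Theorem~1.3]{BE2}.

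The Bank--Laine conjecture asserted that $\lambda(E)<\infty$ forces $\rho(A)\in\N\cup\{\infty\}$. Bergweiler and Eremenko disproved it by the following examples.

\begin{theoremb}
In each of the following cases there is an equation~\eqref{DE} with $\rho(A)=\rho$ and $\lambda(E)=\lambda$ for which $w_1$ has no zeros:
\begin{itemize}
\item[$(i)$] $\rho=\lambda=1+\log^2(m/n)/(4\pi^2)$ with odd $m,n\in\N$;
\item[$(ii)$] $N/2<\rho<N$ and $N/\rho+N/\lambda=2$ with $N\in\N$.
\end{itemize}
In case $(ii)$ the coefficient has at least $N$ tracts.
\end{theoremb}

Part $(i)$ is from \cite{BE1}, where it is suggested that every $\rho=\lambda>1$ should be attainable. Part $(ii)$ is from \cite{BE2}, the case $N=1$ being the main theorem of that paper.

These constructions were developed further by Zhang \cite{Z1,Z2}. In case $(ii)$ he prescribes $\lambda(w_1)\in[0,\lambda]$ as well. In case $(i)$ he admits arbitrary $m,n\in\N$, with zeros for both solutions. He also shows that if $\rho(A)$ is a given positive integer, then $\lambda(w_1)$ and $\lambda(w_2)$ may be any numbers in $[0,\rho(A)]$. The pairs $(\rho(A),\lambda(E))$ in all these theorems lie on countably many curves. The introduction of \cite{Z2} announces examples with $N/\rho(A)+N/\lambda(E)<2$, without specifying which values occur.

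Our main result is that there are no restrictions besides those in Theorem~A.

\begin{theorem}\label{thm1}
Let $0\leq\mu\leq\rho\leq\infty$ and $0\leq\lambda_1\leq\lambda_2\leq\infty$. There exist a transcendental entire function $A$ and linearly independent solutions $w_1,w_2$ of~\eqref{DE} with
\begin{equation}\label{data}
\mu(A)=\mu,\quad \rho(A)=\rho,\quad \lambda(w_1)=\lambda_1,\quad\lambda(w_2)=\lambda_2
\end{equation}
if and only if one of the following conditions holds:
\begin{itemize}
\item[$(i)$] $\rho\leq\lambda_2<\infty$ and $1/\mu+1/\lambda_2\leq 2$;
\item[$(ii)$] $\mu=\rho\in\N\cup\{\infty\}$;
\item[$(iii)$] $\lambda_2=\infty$.
\end{itemize}
If in addition $\lambda_1=0$, then $w_1$ can be chosen without zeros.
\end{theorem}

Thus the curves in Theorem~B are replaced by the full two-dimensional region. On the diagonal we obtain what was expected in \cite[Remark~2]{BE1}.

\begin{corollary}\label{cor1}
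For every $\rho\in[1,\infty)$ there is an equation~\eqref{DE} with $\rho(A)=\lambda(E)=\rho(E)=\rho$ for which $w_1$ has no zeros.
\end{corollary}

Theorem~A has a converse for every number of tracts.

\begin{theorem}\label{thm2}
Let $N\in\N$, $0\leq\mu\leq\rho<\infty$ and $0\leq\lambda_1\leq\lambda_2<\infty$. Then \eqref{data} can be realized by a transcendental $A$ with at least $N$ tracts if and only if one of the following conditions holds:
\begin{itemize}
\item[$(i)$] $\rho\leq\lambda_2$ and $N/\mu+N/\lambda_2\leq 2$;
\item[$(ii)$] $\mu=\rho\in\N$ and $\rho\geq N$.
\end{itemize}
Again $w_1$ can be chosen without zeros if $\lambda_1=0$.
\end{theorem}

The examples come from a more general result, in which the two exponents may vary with $t=\log r$.

\begin{theorem}\label{thm3}
Let $N\in\N$ and let $\alpha,\beta\colon[0,\infty)\to(0,\infty)$ be bounded $C^1$-functions whose derivatives tend to $0$ at $\infty$. Suppose that
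\[
\alpha\leq\beta\quad\text{and}\quad\frac N\alpha+\frac N\beta\leq2,
\]
and put $a(t)=\int_0^t\alpha(s)\,ds$ and $b(t)=\int_0^t\beta(s)\,ds$. Let $0\leq\delta_1\leq\delta_2\leq1$, where $\delta_2=1$ unless $\alpha\equiv\beta\equiv N$.

Then there exist an entire function $A$ and linearly independent solutions $w_1,w_2$ of~\eqref{DE} such that, as $t\to\infty$,
\begin{align}
\log\log M(e^t,A)&=a(t)+o(t),\label{growthA}\\
\log n(e^t,0,w_\nu)&=\delta_\nu b(t)+o(t)\quad\text{if }\delta_\nu>0,\label{growthn}
\end{align}
while $w_\nu$ has no zeros if $\delta_\nu=0$. For $p>2\limsup_{t\to\infty}\beta(t)-2$ and large $K$ the set~\eqref{tracts} has at least $N$ unbounded components.

If $\alpha$ and $\beta$ are constant, then $o(t)$ can be replaced by $O(1)$, and $p=2\beta-2$ is also allowed.
\end{theorem}

We write $u\asymp v$ if $u/v$ lies between two positive constants. For constant exponents and $\delta_1=\delta_2=1$ we thus have $\log M(r,A)\asymp r^\alpha$ and $n(r,0,w_1)\asymp n(r,0,w_2)\asymp r^\beta$. In the corresponding examples of \cite{Z1,Z2} with $\rho(A)<1$, the two counting functions differ by a power of $\log r$.

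A \emph{special Bank--Laine function} is an entire function whose derivative equals $1$ at each of its zeros. By \cite[Corollary~1.1]{BE2} its order can be any number in $[1,\infty)$. Theorem~\ref{thm3} allows us to prescribe the lower order too.

\begin{corollary}\label{cor2}
If $1\leq\mu\leq\rho<\infty$, then there is a special Bank--Laine function of lower order $\mu$ and order $\rho$.
\end{corollary}

Case $(iii)$ of Theorem~\ref{thm1} requires a different construction.

\begin{theorem}\label{thm4}
Let $0\leq\mu\leq\rho\leq\infty$ and $0\leq\lambda<\infty$. Then there is a transcendental entire function $A$ with $\mu(A)=\mu$ and $\rho(A)=\rho$ such that \eqref{DE} has a solution $w\not\equiv0$ with $\lambda(w)=\lambda$. If $\mu<\infty$, one can achieve in addition that $\lambda(\widetilde w)=\infty$ for all solutions $\widetilde w$ linearly independent of $w$.
\end{theorem}

Without the condition on the lower order, this was obtained in \cite{Z2} for non-integer $\rho\in(1/2,\infty)$, and for $\rho\in\N$ if $\lambda\leq\rho$.

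\section{Background and underlying ideas}\label{background}
\subsection{Locally univalent functions}
We use the standard notation and results of Nevanlinna theory \cite{GO}. The letter $C$ denotes positive constants which may change from line to line.

The following facts can be found in \cite[Chapters 5 and 6]{Laine}. The quotient $F=w_2/w_1$ is locally univalent and satisfies
\begin{equation}\label{schwarz}
S(F):=\frac{F'''}{F'}-\frac32\left(\frac{F''}{F'}\right)^2=2A .
\end{equation}
Conversely, if $F$ is meromorphic and locally univalent in $\C$, then \eqref{schwarz} defines an entire function $A$, and $F=w_2/w_1$ with solutions of~\eqref{DE} normalized by $w_1w_2'-w_1'w_2=1$. In this case $E=F/F'$, we have $E'=-1$ at the zeros of $w_1$ and $E'=1$ at those of $w_2$, and
\begin{equation}\label{BL}
4A=-2\frac{E''}{E}+\left(\frac{E'}{E}\right)^2-\frac1{E^2}.
\end{equation}

\begin{lemma}\label{la-nev}
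Let $F$ be transcendental and locally univalent, let $2A=S(F)$, and put $n^*(r)=\sum_{j=1}^3n(r,v_j,F)$ with distinct $v_1,v_2,v_3\in\bC$. Then
\[
\log M(r,A)\leq C(\log n^*(3r)+\log r)
\]
for large $r$. In particular, if $A$ is transcendental, then among any three pairwise linearly independent solutions of~\eqref{DE} there is one with $\lambda(w)=\infty$.
\end{lemma}
\begin{proof}
For $R$ outside a set of finite measure, the lemma on the logarithmic derivative gives $T(R,A)=m(R,A)\leq C\log(RT(R,F))$, and the second main theorem gives $T(R,F)\leq Cn^*(R)\log R$. Choose such an $R$ in $[2r,3r]$ and use $\log M(r,A)\leq3T(R,A)$.
\end{proof}

\subsection{Description of the method}
As in \cite{BE1,BE2}, we first construct a locally homeomorphic quasiregular map and obtain $F$ from it by uniformization. Several other ideas are taken from these papers. The combinatorial model is a comb whose teeth move further and further apart, as in \cite{BE2}. The arrangement of the values $0,1,\infty$ in $2N$ sectors and the interpolation in Lemma~\ref{la-Q} also follow \cite{BE2}. The observation that unequal spacing on the two halves of the comb produces spirals, and thereby raises the order, is the basis of \cite{BE1}.

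What differs is the choice of the pieces. In \cite{BE1,BE2,Z1,Z2} they are functions $R(e^z)\exp e^z$ with $R$ rational, and letting the degree of $R$ grow requires delicate asymptotics. We use only Euclidean half-planes, glued along a tree. This is a metric form of the classical line complex \cite[Chapter~7]{GO}, \cite{Ne}. The dilatation is confined to a neighborhood of the tree, as in Bishop's quasiconformal folding \cite{Bishop}.

The main step is Lemma~\ref{la-comb}. The union of the half-planes between the teeth is foliated by the curves at constant distance from the spine of the comb. Distance and arclength along these curves give an explicit, almost conformal map onto one half-plane. Its estimates do not depend on the position of every second tooth, and this is why the zeros of $w_1$ and $w_2$ can be prescribed separately.

For Theorem~\ref{thm4} no surgery is needed. We start from a function $e^g$ and insert, near certain critical points of $g$, tiny clusters of zeros modeled on the zeros of Hermite polynomials. That $w''/w$ is entire amounts to equilibrium equations of the kind studied by Stieltjes \cite[\S6.7]{Szego}. We solve them by a fixed point argument.

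\section{Proof of Theorem~\ref{thm3}}\label{proof3}
\subsection{Preliminary results}
Let $H=\{\zeta\in\C\colon\re\zeta\geq0\}$. We write $\zeta=\xi+i\eta$ and denote the dilatation of a map $f$ at a point by $K_f$. A quasiregular map $f$ from the interior of $H$ to $\bC$ will be called \emph{almost conformal} if
\[
\int_{\zeta\in H,\ |\zeta|>1}\frac{K_f(\zeta)-1}{|\zeta|^2}\,d\xi\,d\eta<\infty .
\]
The measure $|\zeta|^{-2}d\xi\,d\eta$ on $|\zeta|>1$ is called the logarithmic area.

Let $\Gamma$ be a tree, properly embedded in the plane, each face of which is bounded by a doubly infinite path. Give every edge length $1$. Identify each closed face with $H$ by an orientation preserving homeomorphism $\omega$ which preserves length on the boundary. We call $\omega$, and its translates by imaginary constants, a \emph{flat coordinate} of the face. Let $X$ be the plane with the resulting piecewise Euclidean metric.

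\begin{lemma}\label{la-tree}
Suppose that the edges of $\Gamma$ are divided into thin and thick ones, and that the edges at each vertex are either three thin ones, or one thin and one thick one. Suppose also that the faces are labeled by $0,1,\infty$, with different labels on the two sides of each edge. Then there is a local homeomorphism $G\colon X\to\bC$ with the following properties.
\begin{itemize}
\item[$(i)$] In each face, $G$ is a quasiregular function of $\omega$ with $K_G\leq3$. For $\re\omega\geq1$ we have $G=\Phi(e^{-\pi\omega})$, where $\Phi$ is meromorphic and univalent in the unit disk.
\item[$(ii)$] The set $G^{-1}(\{0,1,\infty\})$ consists of the midpoints of the thick edges. The value at such a point is the one that differs from both adjacent labels.
\end{itemize}
\end{lemma}
\begin{proof}
Call the vertices alternately even and odd, and orient each edge from its even to its odd endpoint. Identify the three labels with the residues modulo $3$. For an edge, let $j_l$ and $j_r$ be the labels on its left and right. We choose the identification such that
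\begin{equation}\label{rule}
j_l-j_r\equiv\begin{cases}1&\text{if the edge is thin},\\2&\text{if the edge is thick}\end{cases}
\end{equation}
holds for one edge. At a vertex of degree $3$ the three differences $j_l-j_r$ are equal, and at a vertex of degree $2$ the two differences have sum $0$. Hence \eqref{rule} holds for all edges.

In a face with label $j$, choose $\omega$ such that the even vertices correspond to $2i\Z$, and write
\[
\tanh\frac{\pi\omega}2=\frac{1-e^{-\pi\omega}}{1+e^{-\pi\omega}}=re^{i\vartheta},\qquad|\vartheta|\leq\frac\pi2 .
\]
On an edge, $r=\tan(\pi s/2)$, where $s$ is the distance from the even endpoint. There $\vartheta=\pi/2$ if the face lies on the right, and $\vartheta=-\pi/2$ if it lies on the left. The set where $|\vartheta|\geq\pi/4$ is given by $\sinh(\pi\re\omega)\leq|\sin(\pi\im\omega)|$. It consists of one lens along each edge and is contained in $\{\re\omega<1\}$.

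Put $\vartheta^*=(2|\vartheta|-\pi/3)\operatorname{sign}\vartheta$ in the lenses along thick edges and $\vartheta^*=2\vartheta/3$ elsewhere, and define
\[
G_0=e^{2\pi ij/3}r^{2/3}e^{i\vartheta^*}.
\]
Inside the face this is a local homeomorphism. It has dilatation $3$ in the lenses along thick edges and is holomorphic elsewhere. We have $|\vartheta^*|=\pi/3$ on thin edges and $|\vartheta^*|=2\pi/3$ on thick ones. So by~\eqref{rule} the definitions in two adjacent faces agree on each common edge. The edge is mapped homeomorphically onto a ray from $0$ to $\infty$, and its two sides go to opposite sides of that ray. At a vertex, the corners of the faces are mapped to consecutive sectors at $0$ or $\infty$, either three of opening $2\pi/3$ or two of opening $\pi$. Thus $G_0$ is a local homeomorphism of $X$.

Since $re^{i\vartheta}\neq1$, we have $G_0^3=1$ precisely where $r=1$ and $|\vartheta^*|=2\pi/3$. These are the midpoints of the thick edges, and $G_0=e^{2\pi i(j_r+1)/3}$ there. We obtain $G$ by composing $G_0$ with the M\"obius transformation which sends each $e^{2\pi ij/3}$ to the label identified with $j$.
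\end{proof}

\begin{lemma}\label{la-Q}
Let $0\leq\delta<1$ and let $g\colon\R\to\R$ be increasing and bi-Lipschitz, with $|g(\eta)-\eta|\leq C(1+|\eta|)^\delta$. Then there is a bi-Lipschitz homeomorphism $Q\colon H\to H$ with $Q(i\eta)=ig(\eta)$ which, for some $B\geq1$, is the identity outside the set $\{\xi<(B+|\eta|)^\delta\}$. This set has finite logarithmic area.
\end{lemma}
\begin{proof}
With $v=(B+|\eta|)^\delta$ put $Q(\zeta)=\zeta+i(1-\xi/v)(g(\eta)-\eta)$ for $\xi\leq v$. Then $\re Q=\xi$, the derivative $\partial_\xi\im Q$ is bounded, and
\[
\partial_\eta\im Q=\left(1-\frac\xi v\right)g'(\eta)+\frac\xi v+O(B^{\delta-1}).
\]
For large $B$ this lies between two positive constants, so $Q$ is a bi-Lipschitz homeomorphism. The last claim holds since $\int_\R(B+|\eta|)^\delta(1+\eta^2)^{-1}d\eta<\infty$.
\end{proof}

Quasiconformal maps $\tau\colon\C\to\C$ are quasisymmetric \cite[Chapter~3]{AIM}. Thus for each $M>0$ there exists $C$ such that
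\begin{equation}\label{qs}
|\tau(z)-\tau(z')|\leq C|\tau(z)-\tau(z'')|\quad\text{if }|z-z'|\leq M|z-z''|.
\end{equation}
The next estimate is standard; cf.\ \cite[\S V.6]{LV}.

\begin{lemma}\label{la-dist}
Let $\tau\colon\C\to\C$ be quasiconformal and put
\[
I(t)=\frac1{2\pi}\int_{1<|z|<e^t}\frac{K_\tau(z)-1}{|z|^2}\,dx\,dy .
\]
Then $\bigl|\log|\tau(z)|-t\bigr|\leq I(t)+O(1)$ for $|z|=e^t$, as $t\to\infty$.
\end{lemma}
\begin{proof}
The image of $\{1<|z|<e^t\}$ is conformally equivalent to an annulus $\{1<|z|<e^{t'}\}$. The length-area method with the metric $|dz|/|z|$, applied to the curves joining and to those separating the boundary circles, gives
\[
t-I(t)\leq \frac{t^2}{t+I(t)}\leq t'\leq t+I(t).
\]
By~\eqref{qs} we have $t'=\log|\tau(z)|+O(1)$ for $|z|=e^t$.
\end{proof}

\subsection{Spiral sectors}\label{spiral}
We may assume that
\begin{equation}\label{defc}
\frac N\alpha+\frac N\beta=\frac2{1+c^2}
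\end{equation}
with a bounded $C^1$-function $c$ satisfying $c'(t)\to0$. Indeed, let $c_0\geq0$ be the solution of~\eqref{defc}. Since $\alpha>N/2$, we have $(c_0^2)'\to0$, and thus $c_0(t+s)-c_0(t)\to0$ uniformly for $0\leq s\leq1$. Put $c(t)=\int_t^{t+1}c_0(s)\,ds$ and multiply $\alpha$ and $\beta$ by $(1+c^2)/(1+c_0^2)$. This factor tends to $1$ and its derivative tends to $0$. So the hypotheses are preserved, and $a$ and $b$ change by $o(t)$. If $\alpha$ and $\beta$ are constant, they do not change and $c$ is constant.

Indices $j$ are taken modulo $2N$. Put $(\alpha_j,a_j)=(\alpha,a)$ for even $j$ and $(\alpha_j,a_j)=(\beta,b)$ for odd $j$. For large $t_0$, let $\Sigma_j$ be the set of all $z$ with
\[
\log z=t+i\left(\int_0^tc(s)\,ds+\frac{\pi j}N+\frac{1+c(t)^2}{\alpha_j(t)}\,\phi\right),
\qquad t\geq t_0,\quad|\phi|\leq\frac\pi2 .
\]
By~\eqref{defc}, the side $\phi=\pi/2$ of $\Sigma_j$ is the side $\phi=-\pi/2$ of $\Sigma_{j+1}$, and these $2N$ sets tile $\{|z|\geq e^{t_0}\}$. Define
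\[
Z_j(z)=\exp\bigl(a_j(t)+(c(t)+i)\phi\bigr)\quad\text{for }z\in\Sigma_j .
\]
This is a homeomorphism of $\Sigma_j$ onto $H$ minus a bounded set. As $t\to\infty$,
\begin{align*}
\partial_t\log z&=1+ic+o(1),&\partial_\phi\log z&=\frac{1+ic}{\alpha_j}(c+i),\\
\partial_t\log Z_j&=\alpha_j+o(1),&\partial_\phi\log Z_j&=c+i .
\end{align*}
Hence the differential of $\log z\mapsto\log Z_j$ is multiplication by $\alpha_j/(1+ic)$, up to an error $o(1)$. So $Z_j$ changes logarithmic area by a bounded factor, and
\begin{equation}\label{KZ}
K_{Z_j}(z)\to1\quad\text{as }z\to\infty .
\end{equation}
If $\alpha$ and $\beta$ are constant, then $Z_j$ is conformal.

With a constant $D>0$ to be chosen, define $h_+$ and $h_-$ for large arguments by
\[
h_\pm\bigl(e^{a(t)\pm\pi c(t)/2}\bigr)=De^{b(t)\mp\pi c(t)/2}.
\]
If $j$ is even and $\eta>0$, then on the sides of $\Sigma_j$
\begin{equation}\label{weld}
Z_j(z)=\pm i\eta\quad\text{implies}\quad DZ_{j\pm1}(z)=\mp ih_\pm(\eta).
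\end{equation}
Define $\sigma\colon\R\to[1,\infty)$ by $\sigma(\eta)=1$ for $|\eta|\leq1$ and $\sigma(\pm e^{a(t)})=e^{b(t)-a(t)}$ for $t\geq0$. Here we have used that $\alpha\leq\beta$. Then
\begin{equation}\label{sigma}
\left|\frac{\sigma'(\eta)}{\sigma(\eta)}\right|\leq\frac C{1+|\eta|}.
\end{equation}
Thus $\sigma$ grows at most like a power, and $\sigma(\eta)\asymp\sigma(\eta')$ if $|\eta|\asymp|\eta'|$. Differentiating the definition of $h_\pm$ we find that
\begin{equation}\label{hprime}
h_\pm'(\eta)\asymp D\sigma(\eta),
\end{equation}
with constants independent of $D$.

\subsection{Definition of a quasiregular map}\label{defG}
We first choose the spacing of the teeth. Put $\eta_k=2\pi k+\pi/2$ for $k\geq0$. For each sign we define a nondecreasing sequence of integers $m_k=m_k^\pm$ with $m_0=0$. The sign is mostly omitted from the notation.

If $\delta_2=1$, choose $D$ so large that $h_\pm'\geq2$. With a large $k_0$, put $m_k=\lfloor h_\pm(\eta_k)/2\rfloor-k$ for $k\geq k_0$ and $m_k=0$ for $k<k_0$. Since $h_\pm(\eta_k)-h_\pm(\eta_{k-1})\geq4\pi$, this sequence is nondecreasing, and $m_k\geq k$ for large $k$. In this case we set $\delta=0$.

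If $\delta_2<1$, then $\alpha=\beta=N$, $c=0$ and $\sigma=1$. Choose $D=1/\pi$, so that $h_\pm(\eta)=\eta/\pi$. Put $m_k=\lfloor k^{\delta_2}\rfloor$ if $\delta_2>0$ and $m_k=0$ if $\delta_2=0$. In this case we set $\delta=\delta_2$.

In both cases the numbers $P_k=2(k+m_k)$ satisfy
\begin{equation}\label{Pk}
P_k-P_{k-1}\asymp\sigma(\eta_k)\quad\text{and}\quad P_k=h_\pm(\eta_k)+O(k^\delta).
\end{equation}
In particular, $P_{k+1}\asymp P_k$ for $k\geq1$. If $\delta_2>0$, then $m_k\asymp P_k^{\delta_2}$ for large $k$.

Write $m_k=m_{k,1}+m_{k,2}$, where $m_{k,1}=\lfloor m_k^{\delta_1/\delta_2}/2\rfloor$ if $\delta_1>0$ and $m_{k,1}=0$ if $\delta_1=0$. When the integer $m$ increases by $1$, then $\lfloor m^{\delta_1/\delta_2}/2\rfloor$ increases by $0$ or $1$. Hence both summands are nondecreasing in $k$. For $\nu=1,2$ and large $k$ we have
\begin{equation}\label{mk}
m_{k,\nu}\asymp P_k^{\delta_\nu}\ \text{ if }\delta_\nu>0,\qquad m_{k,\nu}=0\ \text{ if }\delta_\nu=0 .
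\end{equation}

Now we define the tree. Start with the union of $\R$ and the vertical rays $n+i[0,\infty)$, $n=1,\dots,2N-2$. Its part in the rectangle $[0,2N-1]\times[0,1]$ is called the \emph{core}, and is divided into thin edges of length $1$. The remainder consists of $2N$ rays, the \emph{arms}. Let $X_1,\dots,X_{2N}$ be the closed complementary regions in counterclockwise order, $X_{2N}$ being the lower half-plane. Each arm lies on the boundary of exactly one $X_j$ with $j$ even. Such a region has two arms: the arm with sign $+$, which is crossed when passing counterclockwise from $X_j$ to $X_{j+1}$, and the arm with sign $-$. On each arm we use the sequences with the corresponding sign.

To every arm we attach \emph{teeth}. These are pairwise disjoint simple curves which run to $\infty$ inside the adjacent even region, only finitely many of them meeting any compact set. There is one tooth at distance $P_k$ from the initial point of the arm for each $k\geq0$, and one further tooth between any two consecutive ones of these. Its position is fixed below.

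An odd region remains a single face, and we label it $1$. An even region is cut into a doubly infinite sequence of faces. Each of them is bounded by two teeth and a finite path, called its \emph{base}. The face whose base lies in the core is the \emph{central face}. We label the central face of $X_{2N}$ by $\infty$ and the other central faces by $0$. Then we label the faces in each even region alternately by $0$ and $\infty$. Adjacent faces now have different labels.

The two faces between the teeth at $P_{k-1}$ and $P_k$ form the $k$-th \emph{block} of the arm. We place the tooth between them such that the bases of the faces labeled $0$ and $\infty$ have lengths
\[
2(m_{k,1}-m_{k-1,1})+1\quad\text{and}\quad2(m_{k,2}-m_{k-1,2})+1,
\]
respectively. These add up to $P_k-P_{k-1}$. Finally, we divide each of these bases, and each tooth, into edges of length $1$ which are alternately thin and thick, beginning with a thin one. The bases have odd length, so they also end with a thin edge.

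The resulting tree $\Gamma$ satisfies the hypotheses of Lemma~\ref{la-tree}. Let $G\colon X\to\bC$ be the map given there. Its $1$-points lie on the teeth, and its zeros and poles lie on the arms. The initial segment of length $P_k$ of an arm contains exactly $m_{k,1}$ poles and $m_{k,2}$ zeros.

\subsection{Estimation of the dilatation}
Let $\ell_\pm\colon[\eta_0,\infty)\to[0,\infty)$ satisfy $\ell_\pm(\eta_k)=P_k^\pm$ and be linear between these points.

\begin{lemma}\label{la-comb}
For even $j$ there is a homeomorphism $\zeta_j\colon X_j\to H$ with the following properties.
\begin{itemize}
\item[$(i)$] For $\eta\geq\eta_0$, the point $\zeta_j^{-1}(\pm i\eta)$ lies on the arm with sign $\pm$, at distance $\ell_\pm(\eta)$ from its initial point.
\item[$(ii)$] For $\xi\geq0$, the point $\zeta_j^{-1}(\xi)$ lies in the central face and has flat coordinate $\omega=e^\xi-1$, if $\omega=0$ is the midpoint of the base.
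\item[$(iii)$] For large $R$, the set $\{|\zeta_j|\leq R\}$ meets at most $e^{2R}$ edges of $\Gamma$.
\item[$(iv)$] The map $G\circ\zeta_j^{-1}$ is almost conformal.
\end{itemize}
\end{lemma}
\begin{proof}
We regard the central face as a further block. To it we assign the interval $[-\eta_0,\eta_0]$, and to the $k$-th block of the arm with sign $\pm$ we assign $\pm[\eta_{k-1},\eta_k]$. Fix a block, write its interval as $[\eta_*,\eta_*+\Theta]$, and let $L$ be the total length of its bases. The block consists of $\Theta/\pi\in\{1,2\}$ faces. By~\eqref{Pk} we have $L\asymp\sigma(\eta)$ on its interval. Here and below the constants do not depend on the block.

For a point in a face, let $y$ be its distance from the base, measured in the flat coordinate. On a tooth this is the distance from the root of the tooth, so $y$ is continuous in $X_j$. The face is the union of a half-strip over the base and two quadrants. A level curve of $y$ in it consists of a segment parallel to the base and two quarter circles. Thus a level curve in the block has length $L+\Theta y$. Let $s\in[0,L+\Theta y]$ be the arclength on it, increasing in the direction from the arm with sign $-$ to the arm with sign $+$. We define $\zeta_j=\xi+i\eta$ by
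\begin{equation}\label{zeta}
\eta=\eta_*+\frac{\Theta s}{L+\Theta y},\qquad\xi=\log\left(1+\frac y{\sigma(\eta)}\right).
\end{equation}
This maps the block homeomorphically onto the half-strip $[0,\infty)\times[\eta_*,\eta_*+\Theta]$, and the definitions for adjacent blocks agree on the common tooth. Properties $(i)$ and $(ii)$ follow by putting $y=0$ and $\eta=0$, respectively. The set $\{|\zeta_j|\leq R\}$ meets $O(R)$ blocks, and on it $L\leq R^C$ and $y\leq R^Ce^R$. This gives $(iii)$.

To prove $(iv)$, note that on each half-strip and each quadrant of the block
\[
s=x+\theta y,\qquad0\leq x\leq L,\quad0\leq\theta\leq\Theta .
\]
On a half-strip, $\theta$ is constant and $(y,x)$ are Cartesian coordinates. On a quadrant, $x$ is constant and $(y,\theta)$ are polar coordinates. In both cases the forms $dy$ and $\kappa=ds-\theta\,dy$ are orthonormal and positively oriented. From~\eqref{zeta} we obtain
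\[
d\eta=\frac\Theta{L+\Theta y}\left(\kappa+\frac{\theta L-\Theta x}{L+\Theta y}\,dy\right),
\qquad
d\xi=\frac{dy}{\sigma+y}-\frac y{\sigma+y}\,\frac{\sigma'}\sigma\,d\eta .
\]
So the differential of $\zeta_j$ is the composition of a shear, a diagonal map and a second shear. Observe that $e^{-\xi}=\sigma/(\sigma+y)\asymp L/(L+y)$. The coefficient of the first shear is therefore $O(e^{-\xi})$. The ratio of the two diagonal entries is
\[
\frac{\Theta(\sigma+y)}{L+\Theta y}=1+O(e^{-\xi}),
\]
and it lies between two positive constants. The coefficient of the second shear is $O(1/(1+|\eta|))$ by~\eqref{sigma}. Hence $\zeta_j$ is quasiconformal in the interior of $X_j$, and
\[
K_{\zeta_j^{-1}}(\zeta)-1\leq C\left(e^{-\xi}+\frac1{1+|\eta|}\right).
\]
The right side is integrable over $H$ with respect to logarithmic area.

By Lemma~\ref{la-tree} it remains to show that $\zeta_j(W)$ has finite logarithmic area, where $W$ is the set of points of $X_j$ at distance at most $1$ from the boundary of their face. The part of $W$ where $y\leq2$ is mapped into the strip $0\leq\xi\leq\log3$, which has finite logarithmic area. For $y>2$, a level curve in a block meets $W$ in at most four arcs, each of length $y\arcsin(1/y)\leq\pi/2$. The area element is $dy\,ds$, and the Jacobian of $\zeta_j$ is
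\[
\frac\Theta{(\sigma+y)(L+\Theta y)}\leq\frac1{y^2}.
\]
So in each block the image of $W\cap\{y>2\}$ has Euclidean area at most $\int_2^\infty2\pi y^{-2}dy=\pi$. For the $k$-th block we have $|\zeta|\geq\eta_{k-1}$, so the logarithmic area is $O(k^{-2})$. Summation over $k$ completes the proof.
\end{proof}

For odd $j$, let $2d_j$ be the length of the part of $\partial X_j$ in the core. Let $\omega_j\colon X_j\to H$ be the flat coordinate which vanishes at the midpoint of this part. For even $j$ and large $\eta>0$ put
\begin{equation}\label{gj}
g_j(\pm\eta)=\pm\ell_\pm^{-1}\bigl(h_\pm(\eta)-d_{j\pm1}\bigr),
\end{equation}
and extend $g_j$ linearly to the remaining bounded interval. By~\eqref{hprime} and~\eqref{Pk},
\[
\ell_\pm'\asymp\sigma\asymp h_\pm'\quad\text{and}\quad
h_\pm(\eta)-d_{j\pm1}-\ell_\pm(\eta)=O\bigl(\sigma(\eta)\eta^\delta\bigr).
\]
Since $\sigma\asymp\sigma(\eta)$ on $[\eta/2,2\eta]$, it follows that $g_j(\eta)-\eta=O((1+|\eta|)^\delta)$, and then that $g_j'\asymp1$. Let $Q_j$ be the map associated to $g_j$ by Lemma~\ref{la-Q}.

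We increase $t_0$ if necessary and define, for $z\in\Sigma_j$,
\[
\Psi(z)=\begin{cases}
\zeta_j^{-1}(Q_j(Z_j(z)))&\text{if $j$ is even},\\
\omega_j^{-1}(DZ_j(z))&\text{if $j$ is odd}.
\end{cases}
\]
Let $z$ be as in~\eqref{weld}. By~\eqref{gj} and Lemma~\ref{la-comb}$(i)$, both formulas give the point of the common arm at distance $h_\pm(\eta)-d_{j\pm1}$ from its initial point. Thus $\Psi$ is a homeomorphism of $\{|z|\geq e^{t_0}\}$ onto the complement of a relatively compact subset of $X$.

In $\Sigma_j$ we have $G\circ\Psi=G_j\circ Z_j$ with an almost conformal map $G_j$. For odd $j$ this follows from Lemma~\ref{la-tree}$(i)$, and for even $j$ from Lemmas~\ref{la-Q} and~\ref{la-comb}. The sides of the $\Sigma_j$ are $C^1$-curves and hence removable. So $G\circ\Psi$ is quasiregular in $\{|z|>e^{t_0}\}$.

Now give $X$ the conformal structure for which $G$ is holomorphic, and let $\chi$ map this simply connected Riemann surface conformally onto $\C$ or the unit disk. Then $\tau=\chi\circ\Psi$ is quasiconformal. It maps $\{|z|>e^{t_0}\}$ onto the part of $\chi(X)$ outside a Jordan curve. This ring domain therefore has infinite modulus, and so $\chi(X)=\C$. Hence
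\[
F=G\circ\chi^{-1}
\]
is a locally univalent meromorphic function in the plane. It is transcendental, as it has infinitely many $1$-points.

After restricting $\tau$ to a smaller neighborhood of $\infty$ we may extend it to a quasiconformal map of $\C$; see \cite[\S II.8]{LV}. For large $z\in\Sigma_j$ we have
\[
K_\tau(z)-1\leq\bigl(K_{G_j}(Z_j(z))-1\bigr)+C\bigl(K_{Z_j}(z)-1\bigr).
\]
The first term is integrable with respect to logarithmic area. The second one tends to $0$ by~\eqref{KZ}, and it vanishes if $\alpha$ and $\beta$ are constant. Lemma~\ref{la-dist} yields
\begin{equation}\label{tau}
\log|\tau(z)|=t+o(t)\quad\text{for }|z|=e^t .
\end{equation}
Here, and in the rest of this section, $o(t)$ can be replaced by $O(1)$ if $\alpha$ and $\beta$ are constant.

\subsection{Completion of the proof}
Put $A=S(F)/2$ and write $F=w_2/w_1$ with solutions of~\eqref{DE}. The zeros of $w_1$ and $w_2$ are the images under $\chi$ of the poles and zeros of $G$, respectively. So $w_\nu$ has no zeros if $\delta_\nu=0$.

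Let $\delta_\nu>0$. By~\eqref{mk} and since $P_{k+1}\asymp P_k$, the initial segment of length $x$ of an arm contributes $\asymp x^{\delta_\nu}$ zeros of $w_\nu$ when $x$ is large. The formula for $\Psi$ in the odd sectors shows that the endpoint of this segment is $\Psi(z)$ with $x\asymp e^{b(\log|z|)}$. As $b$ is Lipschitz continuous, \eqref{growthn} follows from~\eqref{tau}.

Next let $n^*(r)$ count the zeros, poles and $1$-points of $F$. By~\eqref{tau}, the preimage of the disk $\{|z|\leq3e^t\}$ under $\tau$ is contained in a disk of radius $e^{t+o(t)}$ about $0$. Every thick edge lies in an even region. Hence all but a bounded number of the points counted by $n^*(3e^t)$ correspond to midpoints of edges with $|\zeta_j|\leq e^{a(t)+o(t)}$ for some even $j$. Lemma~\ref{la-comb}$(iii)$ gives $\log n^*(3e^t)\leq e^{a(t)+o(t)}$. By Lemma~\ref{la-nev},
\begin{equation}\label{upper}
\log\log M(e^t,A)\leq a(t)+o(t).
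\end{equation}

It remains to estimate $A$ along the middle curves of the sectors. Let $z_j(t)$ be the point of $\Sigma_j$ with parameters $t$ and $\phi=0$, and put $\gamma_j(t)=\tau(z_j(t))$. For even $j$ let $\omega_j$ be the flat coordinate of the central face used in Lemma~\ref{la-comb}$(ii)$. Then, for all $j$, the map $\psi_j=\chi\circ\omega_j^{-1}$ is holomorphic and univalent in $\{\re\omega>1\}$. Denote the image of this half-plane by $U_j$. Since $Q_j$ fixes large positive numbers, for large $t$ we have
\[
\gamma_j(t)=\psi_j(y_j(t)),\qquad
y_j(t)=\begin{cases}\exp e^{a(t)}-1&\text{if $j$ is even},\\De^{b(t)}&\text{if $j$ is odd}.\end{cases}
\]
Taking Schwarzian derivatives in $F(\psi_j(\omega))=\Phi(e^{-\pi\omega})$ we obtain
\[
2A(\psi_j(y))\psi_j'(y)^2+S(\psi_j)(y)=-\frac{\pi^2}2+O(e^{-2\pi y})\quad\text{as }y\to+\infty .
\]
Since $\psi_j$ is univalent in the disk of radius $y-1$ about $y$, the Kraus--Nehari inequality gives $|S(\psi_j)(y)|\leq6/(y-1)^2$. Koebe's theorem gives $y|\psi_j'(y)|\asymp\dist(\psi_j(y),\partial U_j)$. Therefore
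\begin{equation}\label{Agamma}
|A(\gamma_j(t))|\asymp\frac{y_j(t)^2}{\dist(\gamma_j(t),\partial U_j)^2}
\end{equation}
for large $t$.

The distance in~\eqref{Agamma} is at most $|\gamma_j(t)|+O(1)$. For even $j$ this yields
\begin{equation}\label{lower}
\log|A(\gamma_j(t))|\geq2e^{a(t)}-O(t).
\end{equation}
Together with~\eqref{tau} and~\eqref{upper} this proves~\eqref{growthA}.

For odd $j$ there exists $\varepsilon>0$ such that, for large $t$, the disk of radius $\varepsilon e^t$ about $z_j(t)$ lies in the part of $\Sigma_j$ where $|\phi|\leq\pi/4$, and hence in $\tau^{-1}(U_j)$. By~\eqref{qs} with $z'=0$ we have $|\gamma_j(t)|\leq C\dist(\gamma_j(t),\partial U_j)$. Thus
\[
|A(\gamma_j(t))|\leq Ce^{2b(t)}|\gamma_j(t)|^{-2}.
\]
Let $p$ be as in the theorem and fix a large $t_1$. By~\eqref{tau}, if $K$ is large, then $|A(z)|\leq K|z|^p$ holds on the curves $\gamma_j([t_1,\infty))$ with $j$ odd and on the Jordan curve $\tau(\{|z|=e^{t_1}\})$. These curves bound $N$ unbounded domains. By~\eqref{lower}, each of them contains an unbounded component of the set~\eqref{tracts}. This completes the proof of Theorem~\ref{thm3}.\qed

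\section{Proof of Theorem~\ref{thm4}}\label{proof4}
\subsection{Zeros of Hermite polynomials}
For $x\in\C^n$ with distinct coordinates define $V(x)\in\C^n$ by
\[
V(x)_j=x_j-\sum_{l\neq j}\frac1{x_j-x_l}.
\]
Let $x^{(n)}\in\R^n$ be the vector of zeros of the Hermite polynomial $H_n$. The equation $H_n''-2xH_n'+2nH_n=0$ shows that $V(x^{(n)})=0$. The function $u=e^{-x^2/2}H_n$ solves $u''+(2n+1-x^2)u=0$. This implies that the zeros have modulus at most $\sqrt{2n+1}$, and that their mutual distances are at least $\pi/\sqrt{2n+1}\geq n^{-1/2}$; see \cite[Chapter~VI]{Szego}. We use the Euclidean norm on $\C^n$ and put $\varepsilon_n=1/(16n^3)$.

\begin{lemma}\label{la-herm}
The derivative $J_n$ of $V$ at $x^{(n)}$ satisfies $\|J_n^{-1}\|\leq1$, and
\[
\|V(x^{(n)}+v)-J_nv\|\leq\frac{\varepsilon_n}2\quad\text{for }\|v\|\leq\varepsilon_n .
\]
\end{lemma}
\begin{proof}
Write $x=x^{(n)}$. The matrix $J_n$ is real and symmetric, with
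\[
\langle J_nv,v\rangle=\|v\|^2+\sum_{j<l}\frac{|v_j-v_l|^2}{(x_j-x_l)^2}\geq\|v\|^2 .
\]
This gives the first claim. For $d=x_j-x_l$ and $e=v_j-v_l$ we have $|e|\leq2\varepsilon_n\leq|d|/2$, and so
\[
\left|\frac1{d+e}-\frac1d+\frac e{d^2}\right|=\frac{|e|^2}{d^2|d+e|}\leq8\varepsilon_n^2n^{3/2}.
\]
Hence the norm in question is at most $8\varepsilon_n^2n^3=\varepsilon_n/2$.
\end{proof}

\subsection{Construction of the solution}
It is classical that there is a transcendental entire function $f$ with $\mu(f)=\mu$ and $\rho(f)=\rho$; this follows for example from \cite{Clunie}. Put $M(r)=M(r,f)$. Borel's growth lemma, applied to $M^{1/4}$, shows that
\begin{equation}\label{borel}
M\bigl(r+M(r)^{-1/4}\bigr)\leq16M(r)
\end{equation}
outside a set of finite measure. For $k\geq1$ choose $r_k\in[4^k,2\cdot4^k]$, satisfying~\eqref{borel} if $k$ is large. Choose $z_k$ with $|z_k|=r_k$ and $|f(z_k)|=M(r_k)$. Let $g$ be an entire function with
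\[
g'=fq,\qquad q(z)=\prod_{k=1}^\infty\left(1-\frac z{z_k}\right).
\]
Since $T(r,q)=O(\log^2r)$, the transcendental function $g'$ has lower order $\mu$ and order $\rho$.

As $r_{k+1}\geq2r_k$, we have $|q'(z_k)|\to\infty$ and $|q(z)/(z-z_k)|\leq C|q'(z_k)|$ for $|z-z_k|\leq1$. Write $g''(z_k)=-s_k^2$. Then $|s_k|^2\geq M(r_k)$ for large $k$, so
\begin{equation}\label{sk}
\frac{\log|s_k|}{\log r_k}\to\infty .
\end{equation}
By~\eqref{borel} we have $|g'(z)/(z-z_k)|\leq C|s_k|^2$ for $|z-z_k|\leq|s_k|^{-1/2}$. Schwarz's lemma now gives
\begin{equation}\label{gprime}
\frac1{s_k}g'\!\left(z_k+\frac x{s_k}\right)=-x+O\bigl(|x|^2|s_k|^{-1/2}\bigr)\quad\text{for }|x|\leq|s_k|^{1/2}.
\end{equation}

Put $n_k=\lceil r_k^\lambda\rceil$ and $m=\lfloor\lambda\rfloor$, so that $\sum_kn_kr_k^{-m-1}<\infty$. For a large $k_0$, let $\mathcal B$ be the set of all sequences $v=(v^k)_{k\geq k_0}$ with $v^k\in\C^{n_k}$ and $\|v^k\|\leq\varepsilon_{n_k}$. This set is convex, and it is compact in the product topology. For $v\in\mathcal B$ put
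\[
x^k=x^{(n_k)}+v^k,\qquad z_{kj}=z_k+\frac{x^k_j}{s_k}\quad(k\geq k_0,\ 1\leq j\leq n_k).
\]
These points are distinct, and $|z_{kj}-z_k|\leq|s_k|^{-3/4}$ by~\eqref{sk}. Let $\Pi$ be the Weierstrass product with these zeros, formed with primary factors of genus $m$. Then $\Pi$ has finite order and $\lambda(\Pi)=\lambda$. Put $w=\Pi e^g$. The function
\begin{equation}\label{defA}
A=-\frac{w''}w=-\frac{\Pi''}\Pi-2g'\frac{\Pi'}\Pi-g''-(g')^2
\end{equation}
is entire if and only if
\begin{equation}\label{equil}
\frac{\Pi''(z_{kj})}{2\Pi'(z_{kj})}+g'(z_{kj})=0\quad\text{for all $k$ and $j$}.
\end{equation}

The first term in~\eqref{equil} is the constant term in the Laurent series at $z_{kj}$ of
\[
\frac{\Pi'(z)}{\Pi(z)}=\sum_{k',l}\frac{z^m}{z_{k'l}^m(z-z_{k'l})}.
\]
We have $|z_{kj}-z_{k'l}|\geq r_{k'}/4$ for $k'\neq k$. It follows that
\[
\frac{\Pi''(z_{kj})}{2\Pi'(z_{kj})}=\sum_{l\neq j}\frac{s_k}{x^k_j-x^k_l}+R_{kj}(v),
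\]
where
\[
|R_{kj}(v)|\leq C\frac{n_k}{r_k}+Cr_k^m\sum_{k'}\frac{n_{k'}}{r_{k'}^{m+1}}\leq Cr_k^m .
\]
The constants do not depend on $v$ or $k_0$, and $R_{kj}$ is continuous on $\mathcal B$ by uniform convergence. Dividing by $s_k$ and using~\eqref{gprime}, we see that \eqref{equil} takes the form
\begin{equation}\label{system}
V(x^k)=e^k(v)\quad\text{for }k\geq k_0,
\end{equation}
with continuous maps $e^k\colon\mathcal B\to\C^{n_k}$ satisfying
\[
\|e^k(v)\|\leq C\sqrt{n_k}\left(n_k|s_k|^{-1/2}+r_k^m|s_k|^{-1}\right).
\]
By~\eqref{sk} we can choose $k_0$ such that the right side is at most $\varepsilon_{n_k}/2$ for $k\geq k_0$. Then Lemma~\ref{la-herm} shows that
\[
v\mapsto\Bigl(J_{n_k}^{-1}\bigl(J_{n_k}v^k-V(x^k)+e^k(v)\bigr)\Bigr)_{k\geq k_0}
\]
maps $\mathcal B$ continuously into itself. By the Schauder--Tychonoff theorem there is a fixed point, and it solves~\eqref{system}. For this $v$ the function $A$ is entire, and $w$ is a solution of~\eqref{DE} with $\lambda(w)=\lambda$.

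\subsection{Completion of the proof}\label{compl4}
Since $\Pi$ has finite order, \eqref{defA} implies that
\[
T(r,A)\leq C\log M(2r,g')+O(\log r).
\]
Conversely, Gronwall's inequality applied to~\eqref{DE} gives $\log M(r,w)\leq r(1+M(r,A))+O(1)$. Hence $T(r,e^g)\leq rM(r,A)+O(r^C)$. The Borel--Carath\'eodory inequality now yields
\[
\log M(r,g')\leq\log T(4r,e^g)+O(1)\leq\log^+M(4r,A)+O(\log r).
\]
Thus $A$ is transcendental, $\mu(A)=\mu$ and $\rho(A)=\rho$. We note that this argument also applies with $\Pi=1$, in which case $w=e^g$ has no zeros.

Return to the product $\Pi$ constructed above. Suppose that $\mu<\infty$ and that there is a solution $\widetilde w$ with $w\widetilde w'-w'\widetilde w=1$ and $\lambda(\widetilde w)<\infty$. By Theorem~A$(i)$, the function $E=w\widetilde w$ has finite order. Put $\varrho_k=\varepsilon|s_k|^{-1/2}$ with a small $\varepsilon>0$. By~\eqref{sk} and~\eqref{gprime}, the function $u=w'/w=g'+\Pi'/\Pi$ satisfies $|u|\asymp|s_k|^{3/2}$ for $\varrho_k\leq|z-z_k|\leq4\varrho_k$ and large $k$. Cauchy's estimate then gives
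\[
|A|=|u'+u^2|\asymp|s_k|^3\quad\text{for }2\varrho_k\leq|z-z_k|\leq3\varrho_k .
\]
Since $E$ has finite order, this annulus contains a circle about $z_k$ whose distance from the zeros of $EE'$ is at least $\varrho_kr_k^{-C}$. On this circle the differentiated Poisson--Jensen formula \cite[Chapter~3, \S1]{GO} gives $|E'/E|+|E''/E'|\leq r_k^C|s_k|^{1/2}$. Hence $|E|\leq C|s_k|^{-3/2}$ there, by~\eqref{BL} and~\eqref{sk}. Cauchy's estimate yields $|E'(z_{k1})|\leq C/|s_k|$. For large $k$ this contradicts $E'(z_{k1})=-1$.\qed

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2} and the corollaries}
For $0<\mu\leq\rho<\infty$ put
\[
\varphi(t)=\mu+(\rho-\mu)\sin^2\log\log(t+3).
\]
Since $t\varphi'(t)\to0$, integration by parts gives $\int_0^t\varphi(s)\,ds=t\varphi(t)+o(t)$. Thus
\begin{equation}\label{means}
\liminf_{t\to\infty}\frac1t\int_0^t\varphi(s)\,ds=\mu
\quad\text{and}\quad
\limsup_{t\to\infty}\frac1t\int_0^t\varphi(s)\,ds=\rho .
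\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that \eqref{data} holds and that $A$ has at least $N$ tracts. By Theorem~A$(i)$ we have $\rho\leq\lambda_2$ or $\mu=\rho\in\N$. If $\mu\geq N$, these alternatives give conditions $(i)$ and $(ii)$, respectively. If $\mu<N$, then $N/\mu+N/\lambda_2\leq2$ by Theorem~A$(ii)$. This implies $\lambda_2>N>\mu$. So $\rho\leq\lambda_2$ in both alternatives, and $(i)$ holds.

Conversely, if $(i)$ holds, apply Theorem~\ref{thm3} with $\alpha=\varphi$, $\beta=\lambda_2$, $\delta_1=\lambda_1/\lambda_2$ and $\delta_2=1$. By~\eqref{means} we obtain~\eqref{data}. If $(ii)$ holds but $(i)$ does not, then $\lambda_2<\rho$. In this case apply Theorem~\ref{thm3} with $N$ replaced by $\rho$, with $\alpha=\beta=\rho$ and with $\delta_\nu=\lambda_\nu/\rho$. In both cases $w_1$ has no zeros if $\lambda_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
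If $\rho$ and $\lambda_2$ are finite, the claim is the case $N=1$ of Theorem~\ref{thm2}.

Let $\rho=\infty$ and $\lambda_2<\infty$. By Theorem~A$(i)$ it is necessary that $\mu=\infty$. For the existence we use the known interpolation argument; cf.\ \cite{Shen2}. Choose entire functions $\Pi_1,\Pi_2$ of finite order with $\lambda(\Pi_\nu)=\lambda_\nu$ such that $\Pi_1\Pi_2$ has only simple zeros, with $\Pi_1=1$ if $\lambda_1=0$. By interpolation there is a transcendental entire function $g$ such that $E=\Pi_1\Pi_2e^g$ satisfies $E'=(-1)^\nu$ at the zeros of $\Pi_\nu$. Then $F=\exp\int dz/E$ is meromorphic and locally univalent, and the associated solution $w_\nu$ has the same zeros as $\Pi_\nu$. Since $\rho(E)=\infty$, the coefficient $A$ is not a polynomial. Theorem~A$(i)$ gives $\mu(A)=\rho(A)=\infty$.

Finally let $\lambda_2=\infty$. If $\lambda_1<\infty$, take $A$ and $w_1=w$ from Theorem~\ref{thm4}. For $\lambda_1=0$ take instead the zero-free solution $e^g$ mentioned in section~\ref{compl4}. A suitable $w_2$ exists by Lemma~\ref{la-nev}. If $\lambda_1=\infty$, the same lemma shows that any transcendental $A$ of lower order $\mu$ and order $\rho$ will do.
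\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary~\ref{cor1} follows from Theorem~\ref{thm1} with $\mu=\rho=\lambda_2$ and $\lambda_1=0$, since then $\rho(E)=\rho$ by Theorem~A$(i)$.

For Corollary~\ref{cor2}, apply Theorem~\ref{thm3} with $N=1$, $\alpha=1$, $\beta=\varphi$, $\delta_1=0$ and $\delta_2=1$, and normalize the solutions. As $w_1$ has no zeros, $E$ is a special Bank--Laine function. It has finite order by Theorem~A$(i)$. So \eqref{BL} and the first main theorem give
\[
T(r,E)=N(r,0,E)+\tfrac12T(r,A)+O(\log r).
\]
Hence $\log T(e^t,E)=b(t)+o(t)$, and the claim follows from~\eqref{means}.
\end{proof}

\end{document}
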